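\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\G}{\Gamma}
\newcommand{\Gt}{\tilde\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Trace}{Trace}

\title{A short proof of singularity confinement for the\\ difference equations of unitary matrix integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adler, van Moerbeke and Vanhaecke established singularity confinement for the difference equations of order $2N$ that
govern a class of unitary matrix integrals. We give a short proof, which treats the general and the self-dual case
together. The first Toeplitz flow acts on the generic solution as a derivation, and this derivation creates no poles
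along the singular hypersurface. Confinement then comes down to three identities that do not depend on $N$. We also
prove that there is no other pole anywhere on the lattice. For $N=1$ this last assertion needs a correction, since a
pole at the site $n$ always comes with a pole at $-n$.
\end{abstract}

\tableofcontents

\section{Introduction}

Adler and van Moerbeke \cite{AvM2} found that ratios of certain integrals over the unitary group $U(k)$ obey recursion
relations in $k$. These integrals include generating functions for longest increasing subsequences. They announced
that the relations have the \emph{singularity confinement} property of \cite{GRP}, which Borodin \cite{Bor} had
observed in a special case. The proof was given by Adler, van Moerbeke and Vanhaecke \cite{AvMV}, and it is the only
proof for all orders that we know of. The purpose of this paper is to give a simpler one.

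We first recall the equations. Fix $N\geq1$ and complex numbers $u_{\pm1},\dots,u_{\pm N}$ with $u_Nu_{-N}\neq0$, and
put
$$P_1(\zeta):=\sum_{i=1}^N\frac{u_i\zeta^i}i,\qquad P_2(\zeta):=\sum_{i=1}^N\frac{u_{-i}\zeta^i}i .$$
The unknowns are $z_k=(x_k,y_k)$, $k\in\Z$, and we write $v_k:=1-x_ky_k$. \emph{Duality} is the exchange
$x_k\leftrightarrow y_k$, $u_i\leftrightarrow u_{-i}$. Let $L_1$ be the bi-infinite matrix with entries
$$(L_1)_{ij}:=\begin{cases}\delta_{i+1,j}-x_iy_{j-1}&\text{if } j\leq i+1,\\ 0&\text{if } j>i+1,\end{cases}$$
and let $L_2$ be the transpose of its dual. The difference equations are $\G_k=\Gt_k=0$, $k\in\Z$, where
\begin{equation}\label{gamma}
\begin{split}
\G_k:=kx_k+\frac{v_k}{y_k}\Bigl(&-(L_1P_1'(L_1))_{k+1,k+1}-(L_2P_2'(L_2))_{k,k}\\
&+(P_1'(L_1))_{k+1,k}+(P_2'(L_2))_{k,k+1}\Bigr)
\end{split}
\end{equation}
and $\Gt_k$ is the dual of $\G_k$. In the \emph{self-dual case} one has $u_i=u_{-i}$ and $x_k=y_k$, so that
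$\G_k=\Gt_k$, and $z_k$ stands for $x_k$ alone. This case is the discrete Painlev\'e II hierarchy (see \cite{CT}).
Free parameters are understood to be indeterminates.

\begin{theorem}[singularity confinement: general case]\label{thm_gen}
Let $N\geq2$ and $n\in\Z$, or let $N=1$ and $n=0$. Take $4N$ free parameters $\lambda$ and
$\gamma=(\gamma_{n-2N},\dots,\gamma_{n-2},\alpha_{n-1})$, where $\gamma_k=(\alpha_k,\beta_k)$. The equations
$\G_k=\Gt_k=0$, $k\in\Z$, have a unique solution in Laurent series in $\lambda$, with coefficients rational in
$\gamma$, such that
$$z_k=\gamma_k\quad(n-2N\leq k\leq n-2),\qquad x_{n-1}=\alpha_{n-1},\qquad y_{n-1}=\frac1{\alpha_{n-1}}+\lambda .$$
Both $x_n$ and $y_n$ have a simple pole at $\lambda=0$, and every $z_k$ with $k\neq n$ is a power series in $\lambda$.
\end{theorem}

\begin{theorem}[singularity confinement: self-dual case]\label{thm_sd}
Let $N$ and $n$ be as above and let $\e=\pm1$. Take $2N$ free parameters $\lambda$ and
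$\alpha=(\alpha_{n-2N},\dots,\alpha_{n-2})$. The self-dual equations $\G_k=0$, $k\in\Z$, have a unique solution in
Laurent series in $\lambda$, with coefficients rational in $\alpha$, such that
$$x_k=\alpha_k\quad(n-2N\leq k\leq n-2),\qquad x_{n-1}=\e+\lambda .$$
Here $x_n$ has a simple pole at $\lambda=0$, every $x_k$ with $k\neq n$ is a power series in $\lambda$, and
$x_{n+1}=-\e+O(\lambda)$.
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{AvMV}, where no restriction on $n$ is made for $N=1$. The restriction is
necessary. For example, the self-dual equation for $N=1$ is $u_1v_k(x_{k+1}+x_{k-1})+kx_k=0$. If $x_0=\alpha_0$ and
$x_1=\e+\lambda$, then $x_{-1}=-x_1$ and $x_{-2}=x_2$, so there are two poles. In general one has the following.

\begin{theorem}[the case $N=1$]\label{thm_one}
Let $N=1$ and $c:=-u_1/u_{-1}$. For every $n$, the solution with the above initial data satisfies $x_{-k}=c^kx_k$ and
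$y_{-k}=c^{-k}y_k$. Hence the conclusions of Theorems \ref{thm_gen} and \ref{thm_sd} fail for every $n\neq0$. For
$|n|\geq2$ they hold with one change: $z_{-n}$ also has a simple pole.
\end{theorem}

As in \cite{AvMV}, the main tool is the first vector field of the Toeplitz lattice \cite{AvM1},
\begin{equation}\label{flow}
\dot z_k=v_k(z_{k+1}-z_{k-1}),
\end{equation}
which preserves the difference equations when $u_{\pm1}$ move with unit speed \cite{AvM2}. In \cite{AvMV} one
constructs Laurent solutions of (\ref{flow}) with infinitely many parameters. One then finds conditions for them to
satisfy the difference equations, solves these conditions parameter by parameter, and inverts the resulting series.

We go in the opposite direction and need none of these steps. The difference equations already have a solution, which
is rational in the initial data, and (\ref{flow}) acts on it as a derivation. The key observation is that \emph{the
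derivative of a function without a pole at $v_{n-1}=0$ has no pole there} (Lemma \ref{stable}). We may therefore
compute the solution from
\begin{equation}\label{step}
z_{k+1}=z_{k-1}+\dot z_k/v_k ,
\end{equation}
a recursion in which $N$ does not appear. Three identities carry it across the pole (Section \ref{cross_sec}).

Beyond the pole, (\ref{step}) gives finite values as long as $v_k$ does not vanish at $\lambda=0$. This non-vanishing
is used without proof in \cite{AvMV}, after the parameters have been specialized, and it is what fails for $N=1$. We
prove it in Section \ref{other_sec}.

Several ingredients have earlier sources. The gradient form of the equations and Proposition \ref{invariance} are in
\cite{AvM2,AvMV}; we include proofs. The function $w$ of Section \ref{cross_sec} is the function $w_1$ of
\cite{AvMV}, where its derivative is also computed. Reading a lattice equation as a recursion such as (\ref{step}), in
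order to follow its singularities, goes back to \cite{RGT}; see \cite{St} for a formulation with jets. The comparison
of localized polynomial rings in Lemma \ref{units} is in the spirit of the co-primeness method of \cite{KMMT}. No
result of these papers is assumed.

\section{The first Toeplitz flow as a derivation}

In this section we construct the generic solution of the difference equations and let (\ref{flow}) act on it.

\subsection{Invariance of the equations}

Consider the function
$$S:=-\Trace\bigl(P_1(L_1)+P_2(L_2)\bigr)-\sum_k k\log v_k .$$
Each identity that we derive from $S$ involves finitely many variables. It may therefore be checked on sequences with
finite support and with all $v_k\neq0$, for which $S$ is a finite sum.

The matrix $y_k\,\p L_1/\p y_k$ consists of column $k+1$ of $L_1$, with the constant $1$ in position $(k,k+1)$
removed. Likewise $y_k\,\p L_2/\p y_k$ consists of column $k$ of $L_2$, with the $1$ in position $(k+1,k)$ removed.
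Since $d\Trace P(L)=\Trace(P'(L)\,dL)$, formula (\ref{gamma}) and its dual say that
\begin{equation}\label{grad}
\G_k=v_k\frac{\p S}{\p y_k},\qquad \Gt_k=v_k\frac{\p S}{\p x_k}.
\end{equation}
From this one reads off the extreme terms (see the Appendix):
\begin{equation}\label{lead}
\begin{aligned}
\G_k&=u_N\,v_k\cdots v_{k+N-1}\,x_{k+N}+u_{-N}\,v_{k-N+1}\cdots v_k\,x_{k-N}+G_k,\\
\Gt_k&=u_{-N}\,v_k\cdots v_{k+N-1}\,y_{k+N}+u_N\,v_{k-N+1}\cdots v_k\,y_{k-N}+\tilde G_k,
\end{aligned}
\end{equation}
where $G_k$ and $\tilde G_k$ are polynomials in $u$ and $z_{k-N+1},\dots,z_{k+N-1}$.

Let a dot denote the derivation given by (\ref{flow}) and $\dot t=1$, where $t$ is a new variable. Put
$$r_k:=x_{k+1}y_k+x_ky_{k+1},\qquad J_k:=v_k(x_{k+1}y_{k-1}-1).$$
Direct substitution gives
\begin{equation}\label{conserv}
\dot v_k=v_k(r_{k-1}-r_k),\qquad (x_ky_{k-1})^{\displaystyle\cdot}=J_k-J_{k-1}.
\end{equation}

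\begin{proposition}\label{invariance}
Replace $u_{\pm1}$ by $u_{\pm1}+t$. Then $\dot\G_k$ and $\dot\Gt_k$ are linear combinations of the $\G_j$ and $\Gt_j$
with $|j-k|\leq1$. The coefficients are polynomials in the $z_i$ and the $1/v_i$.
\end{proposition}

\begin{proof}
The traces of the powers of $L_1$ and $L_2$ have derivative zero, by the Lax equation checked in the Appendix. Hence,
by (\ref{conserv}) and summation by parts,
$$\dot S=-\Trace(L_1+L_2)-\sum_k k(r_{k-1}-r_k)=\sum_k r_k-\sum_k r_k=0 .$$
Differentiating this identity with respect to $y_k$ gives
$$\Bigl(\frac{\p S}{\p y_k}\Bigr)^{\displaystyle\cdot}
=-\sum_{|j-k|\leq1}\Bigl(\frac{\p\dot x_j}{\p y_k}\frac{\p S}{\p x_j}
+\frac{\p\dot y_j}{\p y_k}\frac{\p S}{\p y_j}\Bigr).$$
Now use (\ref{grad}) and duality.
\end{proof}

\subsection{The generic solution}

Call $2N$ consecutive $z_k$ a \emph{window}. Let $F$ be the field of rational functions over $\C$ in the components of
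$z_1,\dots,z_{2N}$. By (\ref{lead}), the difference equations pass from each window to the next, and to the previous
one, by a birational transformation. They therefore define $z_k\in F$ for all $k\in\Z$, and every window is a system
of independent generators of $F$. In particular, no $v_k$ is zero in $F$.

The same construction over $\C(t)$, with $u_{\pm1}+t$ in place of $u_{\pm1}$, gives a field $\hat F$ and a solution in
it, which we also denote by $(z_k)$. Whichever window is used to express it, setting $t=0$ gives back the solution in
$F$. Indeed, the only divisions are by the leading coefficients in (\ref{lead}), and these remain non-zero at $t=0$.

\begin{proposition}\label{derivation}
There is a derivation of $\hat F$ such that $\dot t=1$ and (\ref{flow}) holds for all $k\in\Z$.
\end{proposition}

\begin{proof}
Define a derivation $\p$ of $\hat F$ over $\C$ by $\p t=1$ and by (\ref{flow}) for $1\leq k\leq 2N$. Put
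$$\eta_k:=\p z_k-v_k(z_{k+1}-z_{k-1}),\qquad k\in\Z.$$
Apply $\p$ to the equations $\G_k=\Gt_k=0$, and subtract the equations $\dot\G_k=\dot\Gt_k=0$ given by Proposition
\ref{invariance}. This shows that $\eta$ solves the linearized difference equations. By (\ref{lead}) these can be
solved for $\eta_{k+N}$ and for $\eta_{k-N}$. Since $\eta$ vanishes on one window, it vanishes everywhere.
\end{proof}

\section{Regular functions along the singular hypersurface}\label{reg_sec}

In this section we show that differentiation creates no poles, and we use derivatives as coordinates.

Fix $n$. In the space with coordinates $z_{n-2N},\dots,z_{n-1}$, let $D_n$ be the irreducible hypersurface
$v_{n-1}=0$. In the self-dual case let $D_n$ be one of the two hyperplanes $x_{n-1}=\e$; statements about $D_n$ then
refer to both signs. For $f\in F$, let $\nu_n(f)$ be the order of vanishing of $f$ along $D_n$.

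We call $f\in\hat F$ \emph{regular} (at $D_n$) if it is a quotient of polynomials in $t,z_{n-2N},\dots,z_{n-1}$ whose
denominator does not vanish identically on $\{t=0\}\times D_n$. We write $f\equiv g$ if two regular functions have the
same restriction to that set. A regular $f$ is a \emph{unit}, meaning that $1/f$ is regular too, exactly when
$f\not\equiv0$. We let $\nu_n$ act on functions of $t$ by first setting $t=0$. Thus regular functions have
$\nu_n\geq0$, with equality exactly for the units. Note that $v_{n-2N},\dots,v_{n-2}$ are units.

\begin{lemma}\label{stable}
If $f$ is regular, then so is $\dot f$.
\end{lemma}

\begin{proof}
By the quotient rule, it suffices to show that $\dot z_k$ is regular for $n-2N\leq k\leq n-1$. By (\ref{flow}), this
holds if $z_{n-2N-1}$ and $v_{n-1}z_n$ are regular. Formula (\ref{lead}), for $k=n-N-1$ and for $k=n-N$, expresses
them as polynomials in $t,z_{n-2N},\dots,z_{n-1}$ divided by units.
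\end{proof}

Write $z_k^{(i)}$ for the $i$-th derivative of $z_k$, and put
$$\xi_j:=\bigl(z_j,\,z_{j+1},\,\dot z_j,\,\dot z_{j+1},\dots,z_j^{(N-1)},\,z_{j+1}^{(N-1)}\bigr)\big|_{t=0}.$$

\begin{lemma}\label{jets}
For every $j$, the components of $\xi_j$ are independent generators of $F$. Suppose that $z_j$ and $z_{j+1}$ are
regular at $D_n$, and that $v_k\equiv0$ for $k=j$ or $k=j+1$. Then $\nu_n$ is the order of vanishing along an
irreducible component of the hypersurface $v_k=0$ in the space with coordinates $\xi_j$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the number of components of $z_k$, so $\kappa=2$ in general and $\kappa=1$ in the self-dual case. By
induction on $i\geq1$,
$$z_k^{(i)}=v_k\cdots v_{k+i-1}\,z_{k+i}+(-1)^iv_{k-i+1}\cdots v_k\,z_{k-i}+\cdots,$$
where the remaining terms are polynomials in $z_{k-i+1},\dots,z_{k+i-1}$. Hence $\xi_j$ is a triangular birational
function of the window $z_{j-N+1},\dots,z_{j+N}$, taken in the order $z_j,z_{j+1},z_{j-1},z_{j+2},\dots$. Its Jacobian
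is $\pm\rho_j^\kappa$, where
$$\rho_j:=\prod_{i=1}^{N-1}v_{j-i+1}v_{j-i+2}\cdots v_{j+i}.$$
By (\ref{lead}) for $k=j+1$, the passage from this window to the next has Jacobian
$$\pm\prod_{i=1}^{N-1}\Bigl(\frac{v_{j+1-i}}{v_{j+1+i}}\Bigr)^{\kappa}
=\pm\Bigl(\frac{\rho_j}{\rho_{j+1}}\Bigr)^{\kappa}.$$
So the map $\xi_j\mapsto\xi_{j+1}$ has Jacobian $\pm1$. It follows that every $\xi_j$ has Jacobian
$\pm\rho_{n-N-1}^\kappa$ with respect to $z_{n-2N},\dots,z_{n-1}$. This is a monomial in
$v_{n-2N+1},\dots,v_{n-2}$, so it does not vanish identically on $D_n$.

If $z_j$ and $z_{j+1}$ are regular, then $\xi_j$ is holomorphic at a general point of $D_n$, by Lemma \ref{stable}. It
is therefore a local biholomorphism there. If $v_k\equiv0$, it maps a piece of $D_n$ onto an open piece of the
hypersurface $v_k=0$, and it preserves orders of vanishing.
\end{proof}

We shall use two consequences of the lemma.
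\begin{itemize}
\item[(A)] The components of $\xi_{n-2}$ satisfy no relation on $D_n$ other than the equation of $D_n$, which involves
$z_{n-1}$ only. To see this, take $j=n-2$ and $k=n-1$.
\item[(B)] If $z_{b-1}$ and $z_b$ are regular at $D_n$ and $v_b\equiv0$ there, then $\nu_n=\nu_{b+1}$ (for a suitable
sign of $D_{b+1}$ in the self-dual case). Indeed, the lemma with $j=b-1$ and $k=b$ applies to both $D_n$ and
$D_{b+1}$.
\end{itemize}

\section{Crossing the pole}\label{cross_sec}

We now follow the recursion (\ref{step}) through the singularity.

\begin{proposition}\label{cross}
Suppose that $N\geq2$ or $n\neq\pm1$. Then $z_{n+1}$ and $z_{n+2}$ are regular at $D_n$, and
\begin{equation}\label{pattern}
\nu_n(x_n)=\nu_n(y_n)=-1,\qquad \nu_n(v_{n\pm1})=1,\qquad \nu_n(v_n)=-2 .
\end{equation}
In the self-dual case, $x_{n+1}\equiv-\e$.
\end{proposition}

\begin{proof}
Put
\begin{gather*}
v:=v_{n-1},\qquad p:=vx_n,\qquad q:=vy_n,\qquad \theta:=v_{n+1}/v,\\
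w:=x_ny_{n-1}+x_{n+1}y_n,\qquad \tilde w:=y_nx_{n-1}+y_{n+1}x_n .
\end{gather*}
The proof rests on the following three identities and their duals:
\begin{align}
\frac{\dot p}p&=r_{n-2}-w+\frac vp\,(x_{n+1}-x_{n-1}),\label{id1}\\
\theta&=1+\frac{x_{n-1}w}p+\frac{y_{n-1}\tilde w}q-\frac{vw\tilde w}{pq},\label{id2}\\
\dot w&=\theta q\,x_{n+2}-p\,y_{n-2}+v-v_{n+1}.\label{id3}
\end{align}
The first is the sum of $\dot v/v=r_{n-2}-r_{n-1}$ and $\dot x_n/x_n=(1/x_n-y_n)(x_{n+1}-x_{n-1})$. The second is
$$x_ny_nv_{n+1}=x_ny_n-(w-x_ny_{n-1})(\tilde w-y_nx_{n-1})$$
divided by $x_ny_nv=pq/v$. The third is $\dot w=J_{n+1}-J_{n-1}$, which follows from (\ref{conserv}).

\smallskip
\emph{Step 1: $p$ and $q$ are units.} They are regular, because $(p,q)=\dot z_{n-1}+vz_{n-2}$, and
$(p,q)\equiv\dot z_{n-1}$. For $N\geq2$ they are units by (A). For $N=1$ the equations $\G_{n-1}=\Gt_{n-1}=0$ give, by
(\ref{N1}),
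\begin{equation}\label{pN1}
u_1p\equiv(1-n)x_{n-1},\qquad u_{-1}q\equiv(1-n)y_{n-1},
\end{equation}
and we have assumed that $n\neq1$.

\smallskip
\emph{Step 2: $z_{n+1}$, $w$, $\tilde w$ and $\theta$ are regular.} The function $v^2v_n=v^2-pq$ is a unit. The
function $v^2\dot x_n=v\dot p-\dot vp$ and its dual are regular, by Lemma \ref{stable}. So
$z_{n+1}=z_{n-1}+\dot z_n/v_n$ is regular. Now (\ref{id1}) and its dual show that $w$ and $\tilde w$ are regular, and
(\ref{id2}) shows that $\theta$ is regular, with
\begin{equation}\label{theta}
\theta\equiv1+x_{n-1}w/p+y_{n-1}\tilde w/q .
\end{equation}

\smallskip
\emph{Step 3: $\theta$ is a unit.} Let $N\geq3$. Since $\dot p\equiv\ddot x_{n-1}+\dot vx_{n-2}$, formulas (\ref{id1})
and (\ref{theta}) give
$$\theta\equiv-\frac{x_{n-1}\ddot x_{n-1}}{\dot x_{n-1}^2}-\frac{y_{n-1}\ddot y_{n-1}}{\dot y_{n-1}^2}
+\bigl(\text{a function of }z_{n-2},z_{n-1},\dot z_{n-1}\bigr).$$
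This is non-zero by (A).

Let $N=2$. By (\ref{N2}) and $v_nx_{n+1}-x_n^2y_{n-1}=x_{n+1}-x_nw$, the equation $\G_{n-1}=0$ gives
$$u_2\,pw\equiv u_1p-x_{n-1}\bigl(u_2\,p\,y_{n-2}+u_{-2}\,q\,x_{n-2}+1-n\bigr).$$
With its dual, this turns (\ref{theta}) into a rational function of $z_{n-2},z_{n-1},p,q$. When $p=q\to\infty$, both
$w$ and $\tilde w$ stay bounded, so this function tends to $1$. It is therefore non-zero on $D_n$, by (A).

Let $N=1$. The equation $\G_n=0$ gives $y_n(u_1x_{n+1}+u_{-1}x_{n-1})=-nx_ny_n/v_n\equiv n$. Adding its dual, we get
$u_1w+u_{-1}\tilde w\equiv2n$. By (\ref{pN1}) and (\ref{theta}), $\theta\equiv(1+n)/(1-n)\neq0$.

\smallskip
\emph{Step 4: conclusion.} By Lemma \ref{stable}, $\dot w$ is regular. Since $\theta q$ is a unit, (\ref{id3}) shows
that $x_{n+2}$ is regular, and its dual does the same for $y_{n+2}$. The orders (\ref{pattern}) hold because
$\nu_n(v)=1$ and $p$, $q$, $\theta$, $v^2v_n$ are units. In the self-dual case $p(x_{n-1}+x_{n+1})=vw\equiv0$, so
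$x_{n+1}\equiv-\e$.
\end{proof}

\section{Absence of other poles}\label{other_sec}

It remains to show that no $v_k$ with $|k-n|\geq2$ vanishes on $D_n$. We shall see that such a zero would force a
multiplicative relation between the $v_k$, and that the pattern $1,-2,1$ in (\ref{pattern}) forbids such relations. By
a \emph{monomial} we mean a non-zero constant times a product of integer powers.

\begin{lemma}\label{units}
Let $a<b$. If $\nu_{b+1}(v_a)\neq0$, then $v_b$ is a monomial in $v_a,\dots,v_{b-1}$ in the field $F$.
\end{lemma}

\begin{proof}
We have $b\geq a+2N$, since otherwise $z_a$ lies in the window that defines $D_{b+1}$ and $\nu_{b+1}(v_a)=0$. For
$m\geq a+2N-1$ consider the subrings
$$R_m:=\C[z_{m-2N+1},\dots,z_m],\qquad A_m:=\C[z_a,\dots,z_m,\,v_a^{-1},\dots,v_{m-1}^{-1}]$$
of $F$. Solving (\ref{lead}) forward shows that $A_{m+1}=A_m[v_m^{-1}]$. Solving it backward shows that $A_m$ is
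obtained from the polynomial ring $R_m$ by inverting $v_{m-1},v_{m-2},\dots,v_a$ in turn. So $A_m$ is a ring of
fractions of $R_m$.

By the \emph{factors} of $v_m$ we mean $v_m$ itself in the general case, and $1\pm x_m$ in the self-dual case. They
are prime in $R_m$, so each of them is prime or invertible in $A_m$. Inverting a prime enlarges the group of
invertible elements only by the powers of that prime. The first ring, $A_{a+2N-1}$, is a polynomial ring with the
factors of $v_a,\dots,v_{a+2N-2}$ inverted. By induction on $m$, every invertible element of $A_b$ is therefore a
monomial in the factors of $v_a,\dots,v_{b-1}$.

Let $\pi$ be the factor of $v_b$ that defines $D_{b+1}$. If $\pi$ were not invertible in $A_b$, it would divide none
of the denominators of this ring of fractions of $R_b$. Then $\nu_{b+1}$ would be non-negative on $A_b$, hence zero on
the invertible element $v_a$. So $\pi$ is invertible in $A_b$, and the general case is proved.

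In the self-dual case, $F$ has an automorphism that changes the sign of every $x_k$, because $\G_k$ is odd. Multiply
the monomial expression for $\pi$ by its image under this automorphism. The result expresses $v_b$ as a monomial in
$v_a,\dots,v_{b-1}$.
\end{proof}

\begin{proposition}\label{other}
Let $N\geq2$. Then $\nu_n(v_k)=0$ whenever $|k-n|\geq2$, and $z_k$ is regular at $D_n$ for all $k\neq n$.
\end{proposition}

\begin{proof}
The functions $z_{n\pm1}$ and $z_{n\pm2}$ are regular, by Proposition \ref{cross}. By (\ref{step}) and Lemma
\ref{stable}, regularity spreads outward from them, one site at a time, as long as the $v_k$ are units. So it suffices
to prove, by induction on $d\geq1$, that
\begin{equation}\label{ind}
\nu_n(v_k)=0\qquad\text{for all $n$ and $k$ with }2\leq|k-n|\leq d .
\end{equation}
For $d=1$ there is nothing to prove. Assume (\ref{ind}) for some $d$.

\smallskip
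\emph{To the left of the pole.} Let $b=n-1$ and $a=b-d$, and suppose that $\nu_n(v_a)\neq0$. By Lemma \ref{units},
some product $M=\prod_{k=a}^bv_k^{e_k}$ with $e_b=1$ is a non-zero constant. Put $e_{a-1}=e_{b+1}=0$. By
(\ref{pattern}) and (\ref{ind}),
$$0=\nu_j(M)=e_{j-1}-2e_j+e_{j+1},\qquad a\leq j\leq b .$$
The equations with $j>a$ give $e_k=b+1-k$ for $a\leq k\leq b$. The equation with $j=a$ then reads $d-2(d+1)=0$, which
is absurd. Thus $\nu_n(v_{n-d-1})=0$ for all $n$.

\smallskip
\emph{To the right of the pole.} Let $b=n+d+1$. By (\ref{ind}) and the opening remark, $z_{b-1}$ and $z_b$ are regular
at $D_n$. If $\nu_n(v_b)\neq0$, then $v_b\equiv0$, and $\nu_n=\nu_{b+1}$ by (B). But $\nu_n(v_{n+1})=1$, while
$\nu_{b+1}(v_{n+1})=0$ by the previous paragraph. Hence $\nu_n(v_b)=0$, and (\ref{ind}) holds for $d+1$.
\end{proof}

\section{Singularity confinement}

We now translate these results into statements about series in $\lambda$.

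\begin{proof}[Proof of Theorems \ref{thm_gen} and \ref{thm_sd} for $N\geq2$]
The prescribed initial data amount to a birational change of the variables $z_{n-2N},\dots,z_{n-1}$. It identifies $F$
with $\C(\gamma,\lambda)$, or with $\C(\alpha,\lambda)$ in the self-dual case, and it identifies $\nu_n$ with the
order at $\lambda=0$. Expanding the $z_k\in F$ in powers of $\lambda$ gives a Laurent solution with these initial
data. It is unique by (\ref{lead}), since no $v_k$ is zero. Propositions \ref{cross} and \ref{other} give all the
stated properties. The construction uses only rational operations, so the coefficients are rational in $u$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_one}, and of Theorems \ref{thm_gen} and \ref{thm_sd} for $N=1$]
Existence and uniqueness follow as above. By (\ref{N1}), the sequence $(c^{-k}x_{-k},\,c^ky_{-k})$ is again a solution
in $F$. It agrees with $(x_k,y_k)$ for $k=0$, and also for $k=1$, because $\G_0=\Gt_0=0$ and $v_0\neq0$. So the two
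solutions coincide. In particular $v_{-k}=v_k$, and $z_n$ has a pole if and only if $z_{-n}$ has one.

Next we repeat the induction of Proposition \ref{other}, restricting (\ref{ind}) to $k\geq1$ and to $n=0$ or $n\geq2$.
Then $a\geq1$, so Proposition \ref{cross} applies to every $\nu_j$ that occurs, except possibly $\nu_a$. We can do
without $\nu_a$, as follows. Measure the degree of a rational function of $z_0,z_1$ by the degree of its numerator
minus that of its denominator. By (\ref{N1}) and induction, all $x_k$ and $y_k$ have degree $1$, and all $v_k$ have
degree $2$. Since the exponents $e_k=b+1-k$ are positive, $M$ cannot be constant. The rest of the induction is
unchanged.

Thus, for $n=0$ and for $n\geq2$, every $z_k$ with $k\geq0$ and $k\neq n$ is regular at $D_n$. The symmetry accounts
for $k<0$.

Finally let $n\leq-2$. By the symmetry, $\nu_n$ is the order along a component of $v_{1-n}=0$ in the coordinates
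$\xi_{1-n}=(z_{1-n},z_{2-n})$. By Proposition \ref{cross} and Lemma \ref{jets}, so is $\nu_{-n}$; in the self-dual
case its two signs give the two components. Hence $\nu_n=\nu_{-n}$ for a suitable sign, and the poles are again at
$\pm n$ only. The value of $x_{n+1}$ in the self-dual case is given by Proposition \ref{cross}.
\end{proof}

\section{Appendix}

This appendix contains the two computations with the matrix $L:=L_1$ that were used above. Those for $L_2$ follow by
duality.

\medskip\noindent\textbf{The extreme terms.}
The trace of $L^m$ is a sum over closed paths of $m$ steps in $\Z$, where a step from $i$ to $j\leq i+1$ has weight
$L_{ij}$. Consider a path with minimum $a+1$ and maximum $b$. Its weight involves only $z_a,\dots,z_b$. It needs at
least $b-a-1$ upward steps and one other step, so $b-a\leq m$. Equality holds only for the cycle
$$a+1\to a+2\to\dots\to b\to a+1,$$
which has $m$ starting points and weight $-x_by_av_{a+1}\cdots v_{b-1}$. Therefore
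$$S=\sum_a\,(u_Nx_{a+N}y_a+u_{-N}y_{a+N}x_a)\,v_{a+1}\cdots v_{a+N-1}+\cdots,$$
where each remaining term involves at most $N$ consecutive $z_k$. With (\ref{grad}) this gives (\ref{lead}).

The first two traces are
$$-\Trace L=\sum_ix_iy_{i-1},\qquad
-\tfrac12\Trace L^2=\sum_i\bigl(v_ix_{i+1}y_{i-1}-\tfrac12x_i^2y_{i-1}^2\bigr).$$
Hence, for $N=1$,
\begin{equation}\label{N1}
\G_k=kx_k+v_k(u_1x_{k+1}+u_{-1}x_{k-1}),
\end{equation}
and, for $N=2$,
\begin{equation}\label{N2}
\begin{split}
\G_k={}&kx_k+v_k(u_1x_{k+1}+u_{-1}x_{k-1})\\
&+u_2v_k\bigl(v_{k+1}x_{k+2}-x_{k+1}^2y_k-x_{k+1}x_ky_{k-1}\bigr)\\
&+u_{-2}v_k\bigl(v_{k-1}x_{k-2}-x_{k-1}^2y_k-x_{k-1}x_ky_{k+1}\bigr).
\end{split}
\end{equation}

\medskip\noindent\textbf{The Lax equation.}
Let $B$ be the tridiagonal matrix with $B_{i,i+1}=v_i$, $B_{ii}=x_{i-1}y_i$ and $B_{i,i-1}=-1$. Then
$$[B,L]_{ij}=v_iL_{i+1,j}-v_{j-1}L_{i,j-1}+(x_{i-1}y_i-x_{j-1}y_j)L_{ij}+L_{i,j+1}-L_{i-1,j}.$$
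For $j\leq i$ this equals $-\dot x_iy_{j-1}-x_i\dot y_{j-1}$; when $j=i$, the constants in the last two terms cancel.
For $j=i+1$ it equals $v_i(r_{i-1}-r_i)=\dot v_i$, and for $j>i+1$ it is zero. So $\dot L=[B,L]$, and
$$\bigl((L^m)_{ii}\bigr)^{\displaystyle\cdot}=[B,L^m]_{ii}=h_i-h_{i-1},\qquad
h_i:=v_i(L^m)_{i+1,i}+(L^m)_{i,i+1}.$$
For a sequence with finite support, $h_i=\delta_{m,1}$ when $|i|$ is large. Summing over $i$ shows that $\Trace L^m$
has derivative zero.

\end{document}
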